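\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Ac}{\mathcal{A}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Tori of spectral genus zero]{Iterated Darboux transforms and conformal tori of spectral genus zero}
\author{Claude}
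\date{Autonomous unpublished manuscript}

\begin{abstract}
Leschke and Romon proved that the multiplier spectral curve of a Hamiltonian stationary Lagrangian torus has genus zero and parametrizes a family of isospectral tori. We prove a converse and determine the whole isospectral set. A conformal torus in $S^4$ has spectral genus zero if and only if it is isospectral to a Hamiltonian stationary torus, and if and only if its quaternionic holomorphic line bundle arises from that of such a torus by finitely many nonsingular Darboux transformations. If the trivial multiplier has four preimages, which is automatic outside a countable set of conformal types, the immersion itself is an iterated Darboux transform of a covering of a homogeneous torus. For every other spectrum of genus zero there are tori for which this fails. The main step holds in every finite genus: Darboux transformations act transitively on the line bundles with a given spectrum, provided that the spectral curve is connected.
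\end{abstract}

\maketitle

\section{Introduction}

A Lagrangian surface in $\C^2$ is \emph{Hamiltonian stationary}, in the sense of Oh \cite{oh}, if its area is critical under Hamiltonian deformations. Equivalently, its Lagrangian angle $\beta$ is harmonic. The simplest compact examples are the \emph{homogeneous tori}, the products of two circles. Further tori were found by Castro and Urbano \cite{CU}, and H\'elein and Romon \cite{HR} described all of them.

To any conformal immersion $f\colon T^2=\C/\Gamma\to S^4$ with normal bundle of degree zero one can attach a quaternionic holomorphic line bundle $W_f$ \cite{BLPP}. The multipliers of its holomorphic sections form an analytic curve, the \emph{spectrum}, whose normalization $\Sigma$ is the \emph{multiplier spectral curve}. A holomorphic section with multiplier and without zeros gives a new conformal map of $T^2$, a \emph{Darboux transform} of $f$. If this map is immersed, it has the same spectrum as $f$.

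Leschke and Romon \cite{LR} showed that for a Hamiltonian stationary torus $\Sigma$ is the eigenline curve of the harmonic left normal, has genus zero, and parametrizes a $\C\mathbb P^1$--family of isospectral Hamiltonian stationary tori. They also found Darboux transforms which are not Lagrangian, and Leschke \cite{Le} obtained tori of revolution in this way. The comparison of the two spectral curves has been carried out for constrained Willmore tori by Bohle \cite{Bo}, and for constant mean curvature tori by Carberry, Leschke and Pedit \cite{CLP}. These results start from a special torus and compute its spectral curve. They leave open which tori have spectral genus zero, and how much of an isospectral set is reached by Darboux transformations.

We address both questions. We show (Theorem \ref{thm:main}) that $f$ has spectral genus zero if and only if it is isospectral to a Hamiltonian stationary torus, and if and only if $W_f$ is an iterated Darboux transform of the bundle of such a torus. No variational assumption on $f$ is made. All these tori are given by a Wronskian formula in exponential polynomials. If four points of $\Sigma$ lie over the trivial multiplier, as they must when $T^2$ has no complex multiplication, then $f$ itself is M\"obius congruent to an iterated Darboux transform of a covering of a homogeneous torus. This is sharp: whenever there are more than four such points, some torus with the same spectrum is not an iterated Darboux transform of any Hamiltonian stationary torus. We also show that the monochromatic transforms of \cite{LR} are the only immersed Darboux transforms of a Hamiltonian stationary torus which are again Hamiltonian stationary, even up to orientation preserving M\"obius transformations (Proposition \ref{prop:mono}).

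The main step does not use genus zero. If $\Sigma$ is connected and of finite genus, then any two line bundles with the same spectrum are joined by a finite chain of Darboux transformations (Theorem \ref{thm:bundles}). Under a condition on the branches through the trivial multiplier, the same holds for the immersions (Theorem \ref{thm:tori}). Every member of these chains is smooth and has the original period lattice, and in the second case every member is immersed. We do not treat infinite genus, or disconnected curves of positive genus.

The idea that Darboux transforms should generate the Jacobian of the spectral curve is a guiding principle of \cite{BLPP}. Closest to our work is that of Schmidt \cite{Sch}, who describes these transformations as shifts of a divisor and studies compactified isospectral sets, and of McIntosh \cite{Mc}, who relates conformal tori and their Darboux transforms to the quaternionic KP hierarchy. Potentials with singular spectral curves were constructed by Taimanov \cite{Ta}, and Leschke \cite{Le} expected Darboux transformations at singular points to add or remove arithmetic genus. Two difficulties stand between this picture and transitivity. The spectrum has infinitely many singular points, and the sections needed in a chain may have zeros. For the first we use Krichever's Baker--Akhiezer functions \cite{Kr} together with finitely supported linear conditions, as Wilson \cite{Wi} does for the KP hierarchy. For the second we show that, after sufficiently many generic transformations, zeros occur only in real codimension three (Lemma \ref{lem:generic}), and then we undo the auxiliary transformations. The codimension bound is an analogue of Martens' bound \cite{Ma} for special divisors. B\"acklund transformations were used to remove singularities in a different setting in \cite{AvM}.

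\section{Holomorphic sections and Darboux transforms}

We first put the constructions of \cite{BLPP,BPP} into a form which is easy to iterate. Let $z=x+iy$ be the coordinate of $T^2=\C/\Gamma$ and write $\partial=\partial/\partial x$. We regard $\H=\C\oplus j\C$ as a complex vector space by right multiplication. A \emph{conformal torus} is a conformal immersion $f\colon T^2\to S^4=\H\mathbb P^1$ with normal bundle of degree zero. M\"obius transformations are assumed to preserve orientation. If $L\subset V=T^2\times\H^2$ is the line bundle given by $f$, then $W_f=V/L$ is a quaternionic holomorphic line bundle of degree zero. From now on, a \emph{bundle} is a quaternionic holomorphic line bundle of degree zero over $T^2$.

Every bundle $W$ has a trivialization in which its complex structure is left multiplication by $i$. Its holomorphic sections over $\C$ then form the right vector space
\[
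\Hc(u)=\{\varphi\colon\C\to\H\mid D_u\varphi=0\},\qquad D_u=\partial_y-i\partial-u,
\]
for a smooth potential $u\colon T^2\to\H$. Two such trivializations differ by left multiplication with a function $T^2\to\C_*$. The periodic sections form the space $H^0(W)$. A section has \emph{multiplier} $h\in\Hom(\Gamma,\C_*)$ if $\gamma^*\varphi=\varphi h_\gamma$ for all $\gamma\in\Gamma$. By ellipticity, the sections with a given multiplier form a finite dimensional space. The spectrum $\Spec W$ is the set of multipliers of nonzero holomorphic sections.

\begin{theorem}[{see \cite[Theorem 2.6 and Sections 4, 5]{BPP}}]\label{thm:BPP}
The spectrum of a bundle is an analytic set of pure dimension one. Its normalization $h\colon\Sigma\to\Spec W$ has a fixed point free antiholomorphic involution $\rho$ with $h\circ\rho=\bar h$. There is a line subbundle $\Lc\subset\Sigma\times\Hc(u)$, holomorphic in the $C^\infty$--topology, with $\Lc_{\rho\sigma}=\Lc_\sigma j$. The fiber $\Lc_\sigma$ consists of sections with multiplier $h(\sigma)$, and outside a discrete set it contains all of them.

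If $\Sigma$ has finite genus, then $X=\Sigma\cup\{o,\infty\}$ is a compact Riemann surface with $\rho(\infty)=o$, and each component of $X$ contains $o$ or $\infty$. In a suitable trivialization $\Lc$ is spanned near $\infty$ by
\begin{equation}\label{eq:end}
\psi^\infty=(1+\xi_1a^{-1}+\xi_2a^{-2}+\dots)E,\qquad E=e^{az+b\bar z}.
\end{equation}
Here $1/a$ is a coordinate centered at $\infty$, the function $b$ is holomorphic at $\infty$, and the series converges in $C^\infty(T^2,\H)$.
\end{theorem}

In particular $h_\gamma=e^{a\gamma+b\bar\gamma}$ near $\infty$, and $h$ has finite fibers.

A \emph{linear system} is a finite dimensional $\Gamma$--invariant quaternionic subspace $K\subset\Hc(u)$. As a complex vector space it is a sum of generalized eigenspaces of $\Gamma$, whose characters we call its \emph{weights}. A linear system of dimension $n$ is \emph{regular} if
\[
K\to\H^n,\qquad\varphi\mapsto\big(\varphi(z),\partial\varphi(z),\dots,\partial^{n-1}\varphi(z)\big)
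\]
is bijective for every $z$. It suffices to check this on a compact fundamental domain, so regularity is an open condition in continuous families of linear systems. By an \emph{operator} we mean a finite sum $\sum p_l\partial^l$ with smooth coefficients $p_l\colon T^2\to\H$ acting from the left. The next lemma is the quaternionic form of Crum's construction \cite{Cr}.

\begin{lemma}\label{lem:crum}
Let $W$ be a bundle with potential $u$.
\begin{enumerate}
\item[(a)] A regular system $K$ of dimension $n$ is annihilated by a unique monic operator $P_K$ of order $n$, and $D_{\tilde u}P_K=P_KD_u$ for a unique potential $\tilde u$. We write $W^K$ for the bundle with potential $\tilde u$.
\item[(b)] If $P$ is monic of order $n$ and $D_{\tilde u}P=PD_u$, then $P\colon\Hc(u)\to\Hc(\tilde u)$ is onto, and its kernel is a regular system of dimension $n$.
\item[(c)] Let $K$ be regular. A linear system $K'\supset K$ is regular if and only if $P_KK'$ is regular, and then $P_{K'}=P_{P_KK'}P_K$.
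\item[(d)] $\Spec W^K=\Spec W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By regularity, the equations $P_KK=0$ determine the coefficients of $P_K=\partial^n+p\,\partial^{n-1}+\dots$ uniquely. They are therefore smooth and periodic. The difference $D_{\tilde u}P_K-P_KD_u$ does not contain $\partial_y$, and it has order less than $n$ exactly when $\tilde u=u+pi-ip$. It annihilates $K$, so in that case it vanishes.

(b) Let $\chi\in\Hc(\tilde u)$ and $z_0=x_0+iy_0$. A solution of $P\varphi=\chi$ is determined by the freely chosen data $v(y)=(\partial^l\varphi(x_0,y))_{l<n}$. It satisfies $PD_u\varphi=D_{\tilde u}\chi=0$. Hence $D_u\varphi=0$ if and only if $\partial^lD_u\varphi=0$ on the line $x=x_0$ for all $l<n$. After eliminating $\partial^n\varphi$ by $P\varphi=\chi$, these conditions are an inhomogeneous linear ordinary differential equation for $v$. So for each $v(y_0)\in\H^n$ there is exactly one $\varphi\in\Hc(u)$ with $P\varphi=\chi$.

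(c) Let $n'=\dim K'$. A section $\varphi$ has vanishing $x$--derivatives of order $<n'$ at $z$ if and only if those of $\varphi$ of order $<n$ and those of $P_K\varphi$ of order $<n'-n$ vanish. The first condition singles out one element in each coset of $K$. This gives the equivalence, and the formula follows from uniqueness in (a).

(d) The map $P_K$ is injective on sections with multiplier $h$ unless $h$ is one of the finitely many weights of $K$. Spectra are closed and have no isolated points, so $\Spec W\subset\Spec W^K$. Conversely, if $0\ne\chi\in\Hc(\tilde u)$ has multiplier $h$, then $h$ is a weight of the finite dimensional complex $\Gamma$--module $P_K^{-1}(\chi\C)$. This module thus contains a nonzero section with multiplier $h$.
\end{proof}

A regular system of dimension one is spanned by a nowhere vanishing section $\varphi$ with multiplier. Then $P_{\varphi\H}=\partial-\varphi_x\varphi^{-1}$, and we call $W^{\varphi\H}$ a \emph{Darboux transform} of the bundle $W$.

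Up to M\"obius transformations, a conformal torus $f$ with $W_f=W$ is the same as a regular two dimensional system $H\subset H^0(W)$, via $L_z=\{v\in H\mid v(z)=0\}$. In \cite{BLPP} the Darboux transform $\hat f$ given by $\varphi$ is defined as the line spanned by the prolongation of $\varphi$. The value of the prolongation at $z$ is the element of $H$ with the same $1$--jet as $\varphi$ at $z$. Therefore
\[
\hat L_z=\{v\in H\mid (P_{\varphi\H}v)(z)=0\}.
\]
It follows that $\hat f$ is immersed exactly when $H+\varphi\H$ is regular of dimension three. In that case $\hat f$ is the conformal torus with bundle $W^{\varphi\H}$ and linear system $P_{\varphi\H}H$.

\begin{definition}
An \emph{iterated Darboux transform} of a bundle is, up to isomorphism, the result of finitely many successive Darboux transformations. For a conformal torus we require in addition that every step is an immersion of $T^2$.
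\end{definition}

Note that $W^K$ is not obviously an iterated Darboux transform of $W$, because the subsystems of a regular system need not be regular.

\section{Baker--Akhiezer functions}

In this section and the next we fix the spectrum $\Spec$ of some bundle, and we assume that $X$ is connected of finite genus $g$. We shall construct a bundle $W_0$ such that every bundle with this spectrum is of the form $W_0^K$.

For a function $r$ on $X$ put $r^*=\overline{r\circ\rho}$, and call $r$ \emph{real} if $r^*=r$. If $r=ca^N(1+O(1/a))$ at $\infty$ with $c\neq0$, we say that $r$ has \emph{order} $N$, and that $r$ is \emph{monic} if $c=1$. Let $\Ac$ be the real algebra of real meromorphic functions without poles in $\Sigma$. Divisors always have finite support. The Riemann--Roch theorem, followed by the averaging $r\mapsto\frac12(r+r^*)$, gives two facts.
\begin{enumerate}
\item[(R1)] Let $F$ be a $\rho$--invariant divisor on $\Sigma$ and let $Z\subset\Sigma$ be finite. For large $N$ there is a real function $r$ of order $N$, with prescribed leading coefficient, such that $(r)\ge F$ on $\Sigma$ with equality on $Z$.
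\item[(R2)] If $N\ge M+g$, the elements of $\Ac$ of order at most $N$ take arbitrary values at any $M$ points of $\Sigma$ with distinct images in $\Sigma/\rho$.
\end{enumerate}

We take $a$, $b$ and $E$ from one bundle with spectrum $\Spec$.

\begin{lemma}\label{lem:m}
There is a meromorphic function $m$ on $X$ with $mm^*=-1$ and the following property. Every bundle with spectrum $\Spec$ has a trivialization and a meromorphic section $\psi$ of $\Lc$, with finitely many zeros and poles, such that $\psi=(1+O(1/a))a^nE$ at $\infty$ for some $n\in\Z$, and
\begin{equation}\label{eq:real}
\psi(\sigma)=\psi(\rho\sigma)\,j\,m(\sigma).
\end{equation}
\end{lemma}

\begin{proof}
The equation $\log h_\gamma=a\gamma+b\bar\gamma$ determines $(a,b)$ locally up to constants. At $\infty$ only the first of these functions is unbounded, and at $o$ only the second. Hence every bundle with spectrum $\Spec$ has the same end $\infty$, and its exponential $E'$ differs from $E$ by a periodic function of $z$ alone. Changing the trivialization by $E/E'$, we obtain \eqref{eq:end} with the given $E$.

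Extend $\Lc$ to $X$ by the frames $\psi^\infty$ and $(\psi^\infty\circ\rho)j$, and choose a meromorphic section $\psi\ne0$. Then $(\psi\circ\rho)j$ is another one, so \eqref{eq:real} holds with some function $m'$. Applying it twice gives $m'm'^*=-1$. Let $m$ be the function obtained for one bundle. Replacing $\psi$ by $\psi\eta$ replaces $m'$ by $m'\eta/\eta^*$. This equals $m$ for $\eta=c+\bar c\,m/m'$, where $c\in\{1,i\}$ is chosen so that $\eta\neq0$. Finally, multiplication by a real function normalizes the leading coefficient without changing $m$.
\end{proof}

We call a divisor $\Delta$ on $\Sigma$ \emph{admissible} if $\Delta(\rho\sigma)-\Delta(\sigma)=\ord_\sigma m$ for all $\sigma$. Such divisors exist, since $mm^*=-1$ and $\rho$ has no fixed points. If $\psi$ satisfies \eqref{eq:real}, then $(\psi)+\Delta$ is $\rho$--invariant. For $z\in\C$ and $n\in\Z$, let $B_z(\Delta,n)$ be the space of meromorphic maps $s\colon\Sigma\to\H$ which satisfy \eqref{eq:real} and
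\[
(s)\ge-\Delta,\qquad s\,E(\cdot,z)^{-1}=O(a^n)\ \text{ at }\infty .
\]
This is a \emph{left} quaternionic vector space.

For $s=s_1+js_2$, equation \eqref{eq:real} says $s_2=ms_1^*$. The growth condition on $s_2$ at $\infty$ is thus a growth condition on $s_1/E^*$ at $o$. Hence $s\mapsto s_1$ identifies $B_z(\Delta,n)$ with $H^0(X,\Nc_z)$, where $\Nc_z$ is the line bundle of a fixed divisor, twisted by the transition functions $E$ and $E^*$ around $\infty$ and $o$. Its degree
\[
\deg\Nc_z=\deg\Delta+2n+\ord_\infty m
\]
does not depend on $z$. Note that $s_2$, being the first component of $-js$, is also a section of $\Nc_z$. If $H^1(X,\Nc_z)=0$ for all $z$, for instance if $\deg\Nc_z>2g-2$, then the spaces $B_z(\Delta,n)$ form a smooth vector bundle over the $z$--plane, and
\begin{equation}\label{eq:RR}
\dim_\H B_z(\Delta,n)=\tfrac12(\deg\Nc_z+1-g).
\end{equation}

Choose a coordinate $t$ centered at $\sigma\in\Sigma$, and let $\epsilon_{\sigma,l}(s)\in\H$ be the coefficient of $t^l$ in $s\,t^{\Delta(\sigma)}$, for $l\ge0$. By \eqref{eq:real} the functionals at $\rho\sigma$ are right linear combinations of those at $\sigma$. We let $\Fc$ be the right vector space with basis $\epsilon_{\sigma,l}$, where one point $\sigma$ is taken from each $\rho$--orbit. The common kernel of the $\epsilon_{\sigma,l}$ with $l<\nu_\sigma$ is $B_z(\Delta-\sum\nu_\sigma(\sigma+\rho\sigma),n)$. By \eqref{eq:RR}, these functionals are therefore independent on $B_z(\Delta,n)$ whenever
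\begin{equation}\label{eq:indep}
\deg\Nc_z-2\textstyle\sum\nu_\sigma>2g-2 .
\end{equation}

The following lemma will allow us to avoid all singularities.

\begin{lemma}\label{lem:generic}
Let $K\subset\Fc$ be a finite dimensional subspace. Let $M$ be sufficiently large, and define $n$ by $\dim B_z(\Delta,n)=\dim K+M$. Then almost every $(\sigma_1,\dots,\sigma_M)\in\Sigma^M$ has the following property: for all $z\in\C$, the only $s\in B_z(\Delta,n)$ which is annihilated by $K$ and vanishes at $\sigma_1,\dots,\sigma_M$ is $s=0$.
\end{lemma}

\begin{proof}
Let $Z\subset\Sigma$ be a finite $\rho$--invariant set which supports $\Delta$, the divisor of $m$ on $\Sigma$, and the functionals in $K$. Let $\Omega\subset\Sigma^M$ be the open set of full measure on which the $2M$ points $\sigma_l,\rho\sigma_l$ are distinct and outside $Z$. Pair a local smooth basis of $B_z(\Delta,n)$ with a basis of $K$ and with the evaluations at the $\sigma_l$. This gives a square quaternionic matrix $\Phi$, defined and smooth locally on $\Omega\times\C$.

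Consider a point where $\Phi$ is singular. The left kernel gives an element $s\ne0$ with $s(\sigma_l)=0$ for all $l$. The right kernel gives a nontrivial relation
\[
\epsilon(s')+\sum_l s'(\sigma_l)c_l=0\quad\text{for all }s'\in B_z(\Delta,n),
\]
with $\epsilon\in K$ and $c_l\in\H$. The number $d=\deg\Nc_z-2M=2\dim K+g-1$ does not depend on $M$. We make two observations.

First, the relation involves only a fixed set of functionals supported in $Z$ and the evaluations with $c_l\ne0$. Since \eqref{eq:indep} must fail for these, the number of indices with $c_l=0$ is bounded independently of $M$.

Second, $s_1$ and $s_2$ are nonzero sections of $\Nc_z$ which vanish at all $\sigma_l$ and $\rho\sigma_l$, so each has only $d$ further zeros. Hence the derivative $\dot s_1(\sigma_l)$ in a local coordinate vanishes for at most $d$ indices, and the meromorphic function $w=s_2/s_1$ has degree at most $d$. Moreover $ww^*=mm^*=-1$. As $X$ is connected, $w$ is not constant, and it takes each value at most $d$ times.

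If $M$ exceeds a bound depending only on $K$ and $g$, we can therefore find two indices, say $1$ and $2$, with
\[
c_l\ne0,\quad\dot s_1(\sigma_l)\ne0\quad(l=1,2),\qquad w(\sigma_2)\notin\big\{w(\sigma_1),\,-1/\overline{w(\sigma_1)}\big\}.
\]
Put $q_l=1+jw(\sigma_l)$, so that $\dot s(\sigma_l)\C=q_l\C$. The real planes $q_1\C c_1$ and $q_2\C c_2$ in $\H$ are different. Indeed, if they were equal, taking quotients of their elements would give $q_1\C q_1^{-1}=q_2\C q_2^{-1}$. Then $q_2\in q_1\C\cup q_1j\C$, which is what we have excluded.

Now fix $z$ and move $\sigma_1,\sigma_2$ with velocities $t_1,t_2\in\C$. The derivative of $\Phi$, evaluated on our left and right kernel vectors, is
\[
\dot s(\sigma_1)t_1c_1+\dot s(\sigma_2)t_2c_2 .
\]
This real linear map $\C^2\to\H$ has rank at least three. Choose a maximal invertible submatrix of $\Phi$ at the given point. The nearby points where $\Phi$ has the same rank are the zeros of its Schur complement. The differential of the Schur complement is the derivative of $\Phi$ restricted to the two kernels, so it has rank at least three. Hence these points lie, locally, in a submanifold of codimension three.

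Applying this to each rank, we cover the singular set of $\Phi$ by countably many submanifolds of $\Omega\times\C$ of real dimension $2M-1$. Its projection to $\Omega$ has measure zero.
\end{proof}

We apply the lemma with $K=0$ and subtract $\sum(\sigma_l+\rho\sigma_l)$ from $\Delta$. This gives an admissible divisor, again called $\Delta$, and an integer $n_0$ such that
\begin{equation}\label{eq:model}
B_z(\Delta,n_0-1)=0\ \text{ for all }z,\ \text{ and the corresponding }\Nc_z\text{ have degree }g-1 .
\end{equation}
We fix any pair $(\Delta,n_0)$ with this property. Then $H^1$ vanishes for all $n\ge n_0-1$, and $\dim B_z(\Delta,n_0+l)=l+1$. Thus there is a unique element
\[
\psi^0(\cdot,z)=(1+O(1/a))\,a^{n_0}E\ \in B_z(\Delta,n_0),
\]
and it depends smoothly on $z$. By uniqueness $\psi^0(\sigma,z+\gamma)=\psi^0(\sigma,z)h_\gamma(\sigma)$. Since $\partial^l\psi^0$ has leading term $a^{n_0+l}E$, the functions $\psi^0,\dots,\partial^l\psi^0$ are a left basis of $B_z(\Delta,n_0+l)$. Consequently:
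\begin{enumerate}
\item[(D)] A smooth family $s(\cdot,z)\in B_z(\Delta,n_0+l)$ with multiplier $h$ equals $P\psi^0$ for a unique operator $P$. It has order at most $l$, and its coefficient of $\partial^l$ is the coefficient of $a^{n_0+l}E$ in $s$.
\end{enumerate}
In $(\partial_y-i\partial)\psi^0$ the terms of order $a^{n_0+1}$ cancel. By (D) we get $D_{u_0}\psi^0=0$ for a smooth periodic potential $u_0$. We call the bundle $W_0$ with this potential the \emph{model}.

The map $\epsilon\mapsto\epsilon(\psi^0)$ sends $\Fc$ to $\Hc(u_0)$. It is injective by \eqref{eq:indep}, because $\partial^l\epsilon(\psi^0)=\epsilon(\partial^l\psi^0)$. We identify $\Fc$ with its image and write $e_{\sigma,l}=\epsilon_{\sigma,l}(\psi^0)$. A linear system $K\subset\Fc$ of dimension $n$ is then regular if and only if, for every $z$, it annihilates no nonzero element of $B_z(\Delta,n_0+n-1)$.

\begin{prop}\label{prop:model}
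The model has the following properties.
\begin{enumerate}
\item[(a)] Every bundle $W$ with spectrum $\Spec$ is isomorphic to $W_0^K$ for a regular system $K$. Given a finite set $Z\subset\Sigma$, one can choose $K$ so that $P_Ke_{\sigma,0}$ spans the fiber $\Lc_\sigma$ of $W$ for all $\sigma\in Z$.
\item[(b)] The equation $R_r\psi^0=\psi^0r$ defines a homomorphism $r\mapsto R_r$ from $\Ac$ to the algebra of operators commuting with $D_{u_0}$. If $r$ is monic of order $N$, then so is $R_r$, and its kernel in $\Hc(u_0)$ is spanned by the $e_{\sigma,l}$ with $l<\ord_\sigma r$.
\item[(c)] Every linear system of $W_0$ is annihilated by $R_r$ for some monic $r\in\Ac$. In particular it lies in $\Fc$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $u$ be the potential of $W$ and let $\psi$ be as in Lemma \ref{lem:m}. By (R1) we may multiply $\psi$ by a monic real function so that $(\psi)\ge-\Delta$, with equality on $Z$. By (D), $\psi=P\psi^0$ with $P$ monic. The operator $D_uP-PD_{u_0}$ annihilates $\psi^0$, so it vanishes. Now apply Lemma \ref{lem:crum}(b).

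(b) The operator $R_r$ exists by (D). The relations $[D_{u_0},R_r]=0$ and $R_rR_{r'}=R_{rr'}$ hold because they hold on $\psi^0$. If $r$ is monic of order $N$, the kernel has dimension $N$ by Lemma \ref{lem:crum}(b). As $r$ has $N$ pairs of zeros in $\Sigma$, the given $e_{\sigma,l}$ span an $N$--dimensional subspace of it.

(c) Let $\gamma_1,\gamma_2$ generate $\Gamma$. A linear system lies in a finite sum $Y$ of spaces of the form $\{\varphi\in\Hc(u_0)\mid(\gamma_l^*-h_{\gamma_l})^p\varphi=0,\ l=1,2\}$. These are finite dimensional by induction on the exponents, and they are preserved by every $R_r$. Since $\Ac$ is infinite dimensional, some $r\ne0$ acts trivially on $Y$. By (R1) a multiple of $r$ is monic.
\end{proof}

By (a) and Lemma \ref{lem:crum}(d), the model has spectrum $\Spec$.

\section{Isospectral tori}

To factor a transformation into nonsingular steps we insert auxiliary Darboux transformations. They are taken at the zeros of a function $r\in\Ac$, so that their total effect is trivial. We place these zeros near the ends of $\Sigma$, where the transformations are always regular.

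\begin{lemma}\label{lem:vandermonde}
Let $K$ be a regular system of $W_0$ and let $r\in\Ac$ be monic of order $N\geq1$. For large $\Lambda>0$, the zeros of $r-\Lambda^N$ are $N$ simple zeros $\sigma_1,\dots,\sigma_N$ near $\infty$ and their images under $\rho$. Moreover, if
\[
S_l=\Span_\H\{\psi^0(\sigma_1),\dots,\psi^0(\sigma_l)\},
\]
then the sum $K+S_l$ is direct and regular for every $l\le N$.
\end{lemma}

\begin{proof}
Near $\infty$ there are $N$ zeros, with $a(\sigma_p)=\Lambda\omega_p+O(1)$, where the $\omega_p$ are the $N$-th roots of unity. With their images under $\rho$ they account for all $2N$ zeros. For $n=n_0+\dim K$ we have, uniformly in $z$,
\[
\partial^qP_K\psi^0(\sigma_p,z)=\big(1+O(1/\Lambda)\big)\,a(\sigma_p)^{q+n}E(\sigma_p,z).
\]
Form the matrix of these values for $0\le q<l$ and $1\le p\le l$. Divide column $p$ from the right by $a(\sigma_p)^nE(\sigma_p,z)$, and row $q$ by $\Lambda^q$. The result converges uniformly to the invertible Vandermonde matrix $(\omega_p^q)$. So $P_KS_l$ is regular of dimension $l$, and Lemma \ref{lem:crum}(c) applies.
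\end{proof}

\begin{prop}\label{prop:chain}
Let $K\subset K'$ be regular systems of $W_0$. Let $H_0$ be a linear system, possibly zero, whose sums with $K$ and $K'$ are direct and regular. Then there are a monic $r\in\Ac$ with $R_rH_0=H_0$ and an increasing chain of regular systems from $K$ to $R_r^{-1}K'$ in which the dimension grows by one at each step. The sum of $H_0$ with each member of the chain is direct and regular.
\end{prop}

\begin{proof}
Since $\Gamma$ is abelian, it has a common complex eigenvector in every nonzero finite dimensional module, and the quaternionic span of this vector is invariant. So there is a flag of linear systems $K=K_0\subset K_1\subset\dots\subset K_p=K'$ with steps of dimension one. Choose $M$ so large that Lemma \ref{lem:generic} applies to all $K_q$ and all $K_q\oplus H_0$.

Let $r_1\in\Ac$ be monic with $R_{r_1}(K'\oplus H_0)=0$, and let $r_2\in\Ac$ be monic of order greater than $M+g$. Let $N$ be the order of $r_1r_2$, and put
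\[
r=r_1r_2-\Lambda^N .
\]
By Lemma \ref{lem:vandermonde} we can fix $\Lambda$ so that, for all $l\le N$, the sums of $S_l$ with $K$, $K'$, $K\oplus H_0$ and $K'\oplus H_0$ are direct and regular. This remains true if we add to $r_2$ a small element of $\Ac$ of lower order. The zeros $\sigma_l$ are simple and $r_1(\sigma_l)\ne0$. By (R2) and the implicit function theorem, such perturbations therefore move $(\sigma_1,\dots,\sigma_M)$ over an open subset of $\Sigma^M$. By Lemma \ref{lem:generic} we can choose the perturbation so that the sums of $S_M$ with all $K_q$ and all $K_q\oplus H_0$ are also direct and regular. The required chain is
\begin{multline*}
K\subset K\oplus S_1\subset\dots\subset K\oplus S_M\subset K_1\oplus S_M\subset\dots\\
\dots\subset K'\oplus S_M\subset K'\oplus S_{M+1}\subset\dots\subset K'\oplus S_N .
\end{multline*}
Indeed, $R_r$ has kernel $S_N$ and acts on $K'\oplus H_0$ as $-\Lambda^N$. So the last member is $R_r^{-1}K'$, and $R_rH_0=H_0$.
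\end{proof}

\begin{theorem}\label{thm:bundles}
Let $W$ be a bundle whose spectral curve is connected and of finite genus. A bundle $W'$ has the same spectrum as $W$ if and only if it is an iterated Darboux transform of $W$.
\end{theorem}

\begin{proof}
One direction is Lemma \ref{lem:crum}(d). For the other, Proposition \ref{prop:model} gives $W=W_0^K$, $W'=W_0^{K'}$ and a monic $r_0\in\Ac$ with $R_{r_0}K=0$. The system $K''=R_{r_0}^{-1}K'$ contains $K$. By Lemma \ref{lem:crum}(b) it is regular, with $P_{K''}=P_{K'}R_{r_0}$. Apply Proposition \ref{prop:chain} to $K\subset K''$ and $H_0=0$. By Lemma \ref{lem:crum}(c), each step of the chain is a Darboux transformation. The last member has the operator $P_{K'}R_{r_0}R_r$, which intertwines $W_0$ with $W'$.
\end{proof}

To pass from bundles to immersions we have to follow the periodic sections along the chain. They are governed by the points of $\Sigma$ over the trivial multiplier.

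\begin{definition}
The spectrum is \emph{simple} if $h^{-1}(1)$ consists of four points $\sigma_1,\rho\sigma_1,\sigma_2,\rho\sigma_2$, the map $h$ is immersive at these points, and its tangent line at $\sigma_2$ differs from those at $\sigma_1$ and $\rho\sigma_1$.
\end{definition}

The branches at $\sigma_l$ and $\rho\sigma_l$ are allowed to touch. The first statement of the next lemma is closely related to the quaternionic singularity condition of \cite{Sch}.

\begin{lemma}\label{lem:trivial}
Suppose that $h^{-1}(1)$ consists of $2k$ points $\sigma_l,\rho\sigma_l$ and that $h$ is immersive at all of them. Then $\dim_\H H^0(W)\le k$ for every bundle $W$ with spectrum $\Spec$. If the spectrum is simple and $\dim_\H H^0(W)=2$, then $\Lc_{\sigma_1}$ and $\Lc_{\sigma_2}$ span $H^0(W)$ over $\H$.
\end{lemma}

\begin{proof}
Choose $\gamma\in\Gamma$ with $dh_\gamma\ne0$ at all $\sigma_l$, and put $\Theta=\gamma^*-1$. Let $U(W)$ be the union of the linear systems of $W$ whose only weight is $1$. Expanding $\gamma^*\psi^0=\psi^0h_\gamma$ and using Proposition \ref{prop:model}(c), we see that $U(W_0)$ has the basis $e_{\sigma_l,q}$, $q\geq 0$. We also see that $\Theta e_{\sigma_l,q}$ is a nonzero multiple of $e_{\sigma_l,q-1}$ modulo lower terms. Thus $\Theta$ is surjective on $U(W_0)$, with kernel of dimension $k$.

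Write $W=W_0^K$ and $K^1=K\cap U(W_0)$. By Lemma \ref{lem:crum}(b) and the weight decomposition, $U(W)\cong U(W_0)/K^1$. The kernel of $\Theta$ on $U(W)$ is $\Theta^{-1}K^1/K^1$, which again has dimension $k$. It contains $H^0(W)$, and this proves the first claim.

In the situation of the second claim, this kernel equals $H^0(W)$. Use $t=\log h_\gamma$ as a coordinate at $\sigma_l$. Let $\psi_l$ and $\dot\psi_l$ be the value and the derivative at $\sigma_l$ of a local frame of $\Lc$. For $\gamma'\in\Gamma$ independent of $\gamma$ we have
\[
\gamma^*\dot\psi_l=\dot\psi_l+\psi_l,\qquad\gamma'^*\dot\psi_l=\dot\psi_l+\psi_l\tau_l,\qquad\tau_l=\frac{d\log h_{\gamma'}}{d\log h_\gamma}(\sigma_l).
\]
Suppose that $\psi_2=\psi_1c$ with $c\in\H$. Then $\dot\psi_2-\dot\psi_1c\in U(W)$ is annihilated by $\Theta$, so it is periodic. This gives $c\tau_2=\tau_1c$, and hence $\tau_2\in\{\tau_1,\bar\tau_1\}$. But $\tau_1$ and $\bar\tau_1$ are the slopes of the tangent lines at $\sigma_1$ and $\rho\sigma_1$, a contradiction.
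\end{proof}

\begin{theorem}\label{thm:tori}
Let $f$ be a conformal torus with simple spectrum whose spectral curve is connected and of finite genus. A conformal torus $f'$ has the same spectrum as $f$ if and only if it is M\"obius congruent to an iterated Darboux transform of $f$.
\end{theorem}

\begin{proof}
Let $f'$ be isospectral to $f$. By Lemma \ref{lem:trivial} the linear systems of the two tori are $H=H^0(W_f)$ and $H'=H^0(W_{f'})$, and $H_0=H^0(W_0)$ has the basis $e_{\sigma_1,0},e_{\sigma_2,0}$. Write $W_f=W_0^K$ and $W_{f'}=W_0^{K'}$ as in Proposition \ref{prop:model}(a), with $Z=h^{-1}(1)$. By the second part of Lemma \ref{lem:trivial}, $P_K$ and $P_{K'}$ map $H_0$ isomorphically onto $H$ and $H'$.

In particular $K\cap H_0=0$, so $1$ is not a weight of $K$. Thus $K$ lies in the span of finitely many $e_{\sigma,l}$ with $h(\sigma)\neq1$. By (R1) there is a monic $r_0\in\Ac$ with $R_{r_0}K=0$ which does not vanish at $\sigma_1$ or $\sigma_2$. Then $R_{r_0}H_0=H_0$. For $K''=R_{r_0}^{-1}K'$, the operator $P_{K''}=P_{K'}R_{r_0}$ therefore maps $H_0$ isomorphically onto $H'$.

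Since $f$ and $f'$ are immersed, Lemma \ref{lem:crum}(c) shows that the sums $K+H_0$ and $K''+H_0$ are direct and regular. Apply Proposition \ref{prop:chain} to $K\subset K''$ and $H_0$. Each member $\tilde K$ of the chain gives a conformal torus with linear system $P_{\tilde K}H_0$, and each of these tori is a Darboux transform of the previous one. The first system is $H$ and the last is $P_{K''}R_rH_0=H'$. The converse is Lemma \ref{lem:crum}(d).
\end{proof}

\section{Spectral genus zero}

We now return to Hamiltonian stationary tori. As in \cite{LR}, we identify $\C^2$ with $\H$ using left multiplication by $j$ as the complex structure. After a rotation, the Lagrangian angle of such a torus is $\beta=2\pi\langle\beta_0,\cdot\rangle$ with $\beta_0\neq0$ in the dual lattice $\Gamma^*$. Its bundle is $T^2\times\H$, with complex structure given by the left normal $e^{j\beta}i$ and holomorphic structure $d''$. Put $\kappa_0=-\frac\pi2\bar\beta_0$ and $\kappa=|\kappa_0|=\frac14|\nabla\beta|$. By \cite[Sections 2 and 6]{LR}, after a change of parameter, $\Sigma=\C_*$ and $\Lc$ is spanned by the \emph{monochromatic} sections
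\[
\alpha(\lambda)=e^{j\beta/2}(1+j\kappa_0\lambda^{-1})\,e^{\lambda z-\kappa^2\bar z/\lambda}.
\]
Two of these are constant. We have $\rho(\lambda)=-\kappa^2/\bar\lambda$ and
\begin{equation}\label{eq:hsl}
h_\gamma(\lambda)=e^{i\beta(\gamma)/2}\,e^{\lambda\gamma-\kappa^2\bar\gamma/\lambda}.
\end{equation}
Left multiplication by the periodic function $e^{i\beta/2}e^{-j\beta/2}$ turns the complex structure into $i$, and $\alpha$ into
\begin{equation}\label{eq:psi0}
\psi^0(\lambda,z)=e^{i\beta/2}(1+j\kappa_0\lambda^{-1})\,e^{\lambda z-\kappa^2\bar z/\lambda}.
\end{equation}
We denote the bundle in this trivialization by $W_\beta$.

The function $\psi^0$ satisfies \eqref{eq:real} with $m=\kappa_0/\lambda$. For $\Delta=0$ and $n=-1$ the bundles $\Nc_z$ have degree $-1$, so \eqref{eq:model} holds with $n_0=0$. Thus \emph{$W_\beta$ is a model for its spectrum}. By Proposition \ref{prop:model}(c), every element of a linear system of $W_\beta$ is an exponential polynomial
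\begin{equation}\label{eq:exppoly}
\sum_{p,q}\frac{\partial^q\psi^0}{\partial\lambda^q}(\lambda_p,z)\,c_{pq},\qquad\lambda_p\in\C_*,\quad c_{pq}\in\H .
\end{equation}

We say that a conformal torus has \emph{spectral genus zero} if every component of $\Sigma$ has genus zero. There are no spectra of this kind other than \eqref{eq:hsl}.

\begin{prop}\label{prop:genus0}
A conformal torus $f$ of spectral genus zero is isospectral to a conformal covering $f_0\colon T^2\to\R^4$ of a homogeneous torus. The trivial multiplier has $2k\ge4$ preimages in $\Sigma$. If $k=2$, the spectrum is simple. If $k>2$, then $T^2$ has complex multiplication.
\end{prop}

\begin{proof}
Inserting \eqref{eq:end} into $D_u\psi^\infty=0$ gives $u=c+jq$, with the constant $c=-2ib(\infty)$ and a complex function $q$. For $\varphi=\varphi_1+j\varphi_2$ the equation $D_u\varphi=0$ reads
\[
-2i(\varphi_1)_{\bar z}=c\varphi_1-\bar q\varphi_2,\qquad 2i(\varphi_2)_z=\bar c\varphi_2+q\varphi_1 .
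\]
If $q\equiv0$, then for periodic $\varphi$ both $\varphi_1$ and $\bar\varphi_2$ are holomorphic sections of one complex line bundle of degree zero. This contradicts $\dim_\H H^0(W_f)\ge2$. So the mean value of $|q|^2$ is a positive number $4\kappa^2$, with $\kappa>0$. Write $\psi^\infty=(v_1+jv_2)E$. The second equation gives $v_2=q/(2ia)+O(a^{-2})$. Averaging the first over $T^2$ then gives
\begin{equation}\label{eq:b}
b=b(\infty)-\kappa^2/a+O(a^{-2}).
\end{equation}

The component of $\Sigma$ with end $\infty$ is $\C$ or $\C_*$. The functions $a$ and $b$ continue analytically along it by $\log h_\gamma=a\gamma+b\bar\gamma$. They are single valued, since this holds near $\infty$. On $\C$ the function $b$ would be bounded, hence constant, contradicting \eqref{eq:b}. So $X$ is connected and $\Sigma\cong\C_*$.

From $h\circ\rho=\bar h$ we see that $b-a^*$ is constant. Thus the only pole of $a$ is a simple pole at $\infty$, and the only pole of $b$ is a simple pole at $o$. Therefore $\lambda=a-a(o)$ is a global coordinate, $b=b(\infty)-\kappa^2/\lambda$, and $\rho(\lambda)=-\kappa^2/\bar\lambda$. We obtain
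\[
h_\gamma(\lambda)=\chi_\gamma\,e^{\lambda\gamma-\kappa^2\bar\gamma/\lambda}
\]
with a character $\chi$, which is real because $h\circ\rho=\bar h$. The map $h$ is an immersion with tangent line $[da:db]=[\lambda^2:\kappa^2]$. Lemma \ref{lem:trivial} now gives $k\ge2$.

Next, $\log|h_\gamma(\lambda)|=\log|\chi_\gamma|+\operatorname{Re}\big((\lambda-\kappa^2/\bar\lambda)\gamma\big)$. So $\lambda-\kappa^2/\bar\lambda$ takes the same value at all $2k$ points over the trivial multiplier. This function takes each nonzero value exactly twice, so the common value is zero. Hence these points are $\pm\lambda_1,\dots,\pm\lambda_k$, with $|\lambda_l|=\kappa$ and $\rho(\lambda_l)=-\lambda_l$. The squares $\lambda_l^2$ are distinct, so the spectrum is simple if $k=2$. With $\theta_l(z)=2\operatorname{Im}(\lambda_lz)$ we also get
\[
e^{i\theta_l(\gamma)}=\chi_\gamma=\pm1\qquad\text{for all }l\text{ and }\gamma .
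\]

It follows that $\theta_1\pm\theta_2$ map $\Gamma$ into $2\pi\Z$. Their gradients are nonzero and orthogonal, because $|\lambda_1|=|\lambda_2|$. Hence
\[
f_0=\frac{e^{j(\theta_1+\theta_2)}}{|\lambda_1+\lambda_2|}+\frac{e^{j(\theta_1-\theta_2)}}{|\lambda_1-\lambda_2|}\,i
\]
is a conformal covering of a homogeneous torus by $T^2$. Its Lagrangian angle is $\beta=2\theta_1$ up to a constant. Since $\frac14|\nabla\beta|=\kappa$ and $e^{i\beta(\gamma)/2}=\chi_\gamma$, formula \eqref{eq:hsl} shows that $f_0$ is isospectral to $f$.

Finally, let $k>2$. The vectors $\frac1\pi\nabla\theta_l$, $l=1,2,3$, lie in $\Gamma^*$, are pairwise independent and have equal length. A binary quadratic form is determined by its values on three pairwise independent vectors, so the scalar product on $\Gamma^*$ is a multiple of a rational one. As $\Gamma$ is similar to $\Gamma^*$, the modulus $\tau$ of $T^2$ has rational $\operatorname{Re}\tau$ and $|\tau|^2$. This means that $T^2$ has complex multiplication.
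\end{proof}

Monochromatic Darboux transforms of a Hamiltonian stationary torus are Hamiltonian stationary \cite[Section 3]{LR}. The converse also holds.

\begin{prop}\label{prop:mono}
Let $\hat f$ be an immersed Darboux transform of a Hamiltonian stationary torus, given by a section $\varphi$. If $\hat f$ is M\"obius congruent to a Hamiltonian stationary torus, then $\varphi$ is a constant quaternionic multiple of a monochromatic section.
\end{prop}

\begin{proof}
Let $\beta$ and $\beta'$ be the two Lagrangian angles, so that $W_\beta^{\varphi\H}\cong W_{\beta'}$. The previous proof shows that the spectrum determines $\kappa$ and $\chi$. Hence $e^{i(\beta-\beta')/2}$ is periodic, and by \eqref{eq:psi0} a constant multiple of this function is an isomorphism $W_{\beta'}\to W_\beta$. So there is a function $\zeta\colon T^2\to\C_*$ such that $\zeta P_{\varphi\H}$ maps holomorphic sections of $W_\beta$ to holomorphic sections of $W_\beta$.

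It preserves multipliers, so $\zeta P_{\varphi\H}\psi^0=\psi^0r$ for a holomorphic function $r$ on $\C_*$. The left hand side satisfies \eqref{eq:real}, so $r$ is real. It has a simple pole at $\infty$, hence also at $0$, and therefore a zero $\lambda\in\C_*$. Then $\psi^0(\lambda)\in\ker P_{\varphi\H}=\varphi\H$.
\end{proof}

Thus an isospectral set can be much larger than its Hamiltonian stationary part. We can now describe all of it.

\begin{theorem}\label{thm:main}
For a conformal torus $f\colon T^2\to S^4$ the following are equivalent.
\begin{enumerate}
\item[(i)] $f$ has spectral genus zero.
\item[(ii)] $f$ is isospectral to a Hamiltonian stationary torus $T^2\to\R^4$.
\item[(iii)] $W_f$ is an iterated Darboux transform of the bundle $W_\beta$ of a Hamiltonian stationary torus.
\item[(iv)] $f$ is M\"obius congruent to
\[
(P_Kv_1)^{-1}P_Kv_2\colon T^2\to\H\cup\{\infty\},
\]
where $K$ and $K\oplus v_1\H\oplus v_2\H$ are regular systems of exponential polynomials \eqref{eq:exppoly} of such a bundle $W_\beta$, with $v_l\neq0$ and $\gamma^*v_l-v_l\in K$ for all $\gamma\in\Gamma$.
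\end{enumerate}
Suppose that these conditions hold, and let $2k\geq 4$ be the number of points of $\Sigma$ over the trivial multiplier.

If $k=2$, in particular if $T^2$ has no complex multiplication, then $f$ is M\"obius congruent to an iterated Darboux transform of a covering of a homogeneous torus.

If $k>2$, there is a conformal torus isospectral to $f$ which is not M\"obius congruent to an iterated Darboux transform of any Hamiltonian stationary torus.
\end{theorem}

\begin{proof}
Proposition \ref{prop:genus0} shows that (i) implies (ii), and Theorem \ref{thm:bundles} shows that (ii) implies (iii). If (iii) holds, then $W_f$ and $W_\beta$ are isospectral. Since $W_\beta$ is a model, $W_f\cong W_\beta^K$ by Proposition \ref{prop:model}(a). Choose preimages $v_1,v_2$ under $P_K$ of a basis of the linear system of $f$. Lemma \ref{lem:crum}(c) then gives (iv). Conversely, for data as in (iv), the sections $P_Kv_1$ and $P_Kv_2$ span a regular system in $H^0(W_\beta^K)$. They define a conformal torus with spectrum \eqref{eq:hsl}, so (iv) implies (i).

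The statement for $k=2$ follows from Proposition \ref{prop:genus0} and Theorem \ref{thm:tori}.

For the last statement, consider the following M\"obius invariant property of a conformal torus with linear system $H$:
\begin{equation}\label{eq:star}
\Lc_\sigma\subset H\quad\text{for some }\sigma\in h^{-1}(1).
\end{equation}
A Hamiltonian stationary torus has this property, since its linear system contains the constant sections. The property passes to immersed Darboux transforms. To see this, let $\psi$ be a frame of $\Lc$ near $\sigma$ and let $P=P_{\varphi\H}$. Then $P\psi$ lies in the bundle $\Lc$ of the transform at generic points, and so everywhere by continuity. The transform is immersed, so $P$ is injective on $H$. Hence $P\psi(\sigma)\in PH$ is nonzero and spans the new fiber.

It remains to find a torus without \eqref{eq:star}. Let $f_0$ be as in Proposition \ref{prop:genus0}, with bundle $W_\beta$. The space $H^0(W_\beta)$ has the basis $\psi^0(\lambda_1),\dots,\psi^0(\lambda_k)$. In the Grassmannian of its two dimensional subspaces, the regular ones form an open set. This set is not empty, since it contains the linear system of $f_0$. For $k>2$, the subspaces containing one of the $k$ lines $\psi^0(\lambda_l)\H$ form a nowhere dense set. A regular subspace outside this set defines the required torus.
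\end{proof}

\begin{rem}
Both cases occur on the square torus. For the Clifford torus one has $\beta_0=1-i$ and $k=2$. For $\beta_0=3+i$, the frequency of the Castro--Urbano torus considered in \cite{LR}, the points over the trivial multiplier correspond to $\frac12(\pm3\pm i)$ and $\frac12(\pm1\pm3i)$, so $k=4$. Proposition \ref{prop:genus0} also shows that $T^2$ admits a conformal immersion of spectral genus zero if and only if it conformally covers a rectangular torus.
\end{rem}

\end{document}
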